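\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathtools,dsfont}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\coc{c\text{-}occ}
\DeclareMathOperator{\GG}{G}
\DeclareMathOperator{\pat}{pat}
\DeclareMathOperator{\Pat}{Pat}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the central limit theorem for consecutive patterns
in permutations encoded by generating trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borga proved that consecutive pattern counts are asymptotically normal for
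uniform permutations whose generating tree is described by a one-dimensional
conditioned random walk. We give a short proof of his theorem, with the same
hypotheses and the same constants.

The argument uses no local limit theorem. Once all the steps of the walk except
a regularly spaced set are frozen, the relevant statistic is a sum of
independent variables. This gives a Gaussian bound on a characteristic function,
and the conditioned limit theorem follows from the unconditioned one by dominated
convergence. Joint convergence and a criterion for the positivity of the variance
follow in a few more lines.
\end{abstract}

\section{Introduction}

\subsection{Generating trees and conditioned walks}

A generating tree builds the permutations of a family one entry at a time, and
records each of them as a sequence of labels. For several pattern-avoiding
families, the labels of a uniform permutation form a random walk conditioned to
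be an excursion, and consecutive patterns can be read from consecutive steps.
Borga~\cite{Bor21} proved a central limit theorem (CLT) for the number of
consecutive occurrences of a pattern in every such family, and deduced local
convergence from it; see also \cite[Section 4.1.4]{BorThesis}. The purpose of this
note is to prove that CLT in a simpler way.

\subsection{Earlier work on conditional central limit theorems}

The following works are the closest to ours.
\begin{itemize}
\item The proof in \cite{Bor21}, which is the only one we know, adapts an argument
of Janson \cite[Lemma 7.1]{Jan16} that goes back to Le Cam~\cite{LeCam} and
Holst~\cite{Hol81}. The cycle lemma first turns the excursion into a bridge. The
CLT for $m$-dependent variables and Gnedenko's local limit theorem handle the first
$\alpha n$ steps, the argument is repeated on the reversed walk for the other steps,
and a second limit $\alpha\to1$ is taken. Separately, a local limit theorem for
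walks conditioned to stay positive is used to keep the labels large.

\item For the related fringe subtree counts in Galton--Watson trees,
Berzunza Ojeda, Holmgren and Janson~\cite{BHJ} found another route, through a CLT for
trees with prescribed degrees.

\item Writing a conditional characteristic function as a Fourier integral is an idea
of Bartlett~\cite{Bar38}. It was used by Holst~\cite{Hol79}, Janson~\cite{Jan01}, and
Klein, Lagnoux and Petit~\cite{KLP} for sums of i.i.d.\ pairs, where the integrand is
an $n$-th power.

\item Bounding the characteristic function of a dependent sum by conditioning on part
of the variables is a known device in the theory of Edgeworth expansions; see
G\"otze and Hipp~\cite{GH83}.
\end{itemize}
We keep the cycle lemma and the unconditioned $m$-dependent CLT from
\cite{Bor21,Jan16}, and combine them with the last two ideas.

\subsection{An informal presentation of the proof}

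For a pattern of size $h$, the proof has three steps.
\begin{itemize}
\item Each time the walk is low, it has a fixed chance of becoming non-positive
right afterwards. The number of low times therefore has an exponential tail, and stays
negligible under a conditioning of polynomially small probability.
\item If all the steps are frozen except those at times $h,2h,3h,\dots$, then no window
of $h$ steps sees two free steps. The joint characteristic function of the window count
and of the endpoint factorizes, and so it has a Gaussian bound.
\item This bound allows us to pass to the limit in Bartlett's integral. One computation
gives both the CLT and the probability of the conditioning needed in the first step.
\end{itemize}
Both local limit theorems, the splitting of the walk, the time reversals and the second
limit disappear. Periodic step distributions, whose details are omitted in \cite{Bor21},
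need no separate treatment.

\subsection{Permutations, patterns and generating trees}

Let $[n]=\{1,\dots,n\}$ and let $\mathcal S^n$ be the set of permutations of $[n]$. For
$\sigma\in\mathcal S^n$ and an interval $I\subseteq[n]$, we write $\pat_I(\sigma)$ for the
permutation whose entries are ordered like $(\sigma(j))_{j\in I}$. For
$\tau\in\mathcal S^h$, we set
\[
\coc(\tau,\sigma)\coloneqq\#\{0\le j\le n-h:\ \pat_{[j+1,j+h]}(\sigma)=\tau\}.
\]
Random objects are printed in bold, and $\bm{\mathcal N}(0,0)$ is the constant $0$.

Let $\mathcal C$ be a family of permutations that contains $\pat_{[n-1]}(\sigma)$ whenever
it contains a permutation $\sigma$ of size $n\ge2$. Declaring the former to be the parent
of the latter defines the \emph{generating tree} of $\mathcal C$. A labeling of this tree
\emph{determines a succession rule} if the multiset of labels of the children of a vertex
depends only on the label of that vertex. Siblings with equal labels are told apart by
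colors $1,2,\dots$.

Let $K_n$ be the set of sequences of $n$ colored labels read along paths from the root, and
let $\GG$ be the bijection sending such a sequence to the permutation at the end of its
path. If $k\in K_n$ has labels $k_1,\dots,k_n$, its $j$-th \emph{colored jump} $x_j$ is the
integer $k_{j+1}-k_j$ together with the color of $k_{j+1}$.

\subsection{Main result}

\subsubsection{The three assumptions}

These are the assumptions of \cite{Bor21}. Let $\bm\sigma_n$ be uniform among the
permutations of size $n$ in $\mathcal C$.

\begin{ass}\label{ass1}
The tree has an integer labeling that determines a succession rule. For some $\beta\in\Z$,
the root has label $\beta-1$ and all other labels are at least $\beta$.
\end{ass}

Given a probability distribution $(\alpha_y)_{y\le1}$ on $\Z_{\le1}$ and an integer
$c_y\ge1$ for each $y$ in its support, let $\bm\xi_1,\bm\xi_2,\dots$ be i.i.d.\
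\emph{colored steps}: the value $\bm Y_j$ of $\bm\xi_j$ has law $(\alpha_y)$, and given
$\bm Y_j=y$ its color is uniform in $[c_y]$. Set $\bm S_0\coloneqq0$ and
\[
\bm S_j\coloneqq\bm Y_1+\dots+\bm Y_j,\qquad
E_n\coloneqq\{\bm S_1>0,\dots,\bm S_{n-1}>0,\ \bm S_n=1\}.
\]

\begin{ass}\label{ass2}
One can choose $(\alpha_y)$, centered and with finite variance, and $(c_y)$ so that
$\GG^{-1}(\bm\sigma_n)$ has the conditional law, given $E_n$, of the sequence that starts
at $\beta-1$ and has colored jumps $\bm\xi_1,\dots,\bm\xi_{n-1}$.
\end{ass}

\begin{ass}\label{ass3}
For each $h\ge1$ there are a constant $c(h)$ and an $\mathcal S^h$-valued map $\Pat$,
defined on the words of $h$ consecutive colored jumps that occur in the tree, such that for
all $k\in K_n$ and $j\in[n-h]$,
\[
k_{j+1},\dots,k_{j+h}>c(h)\quad\Longrightarrow\quad
\pat_{[j+1,j+h]}(\GG(k))=\Pat(x_j,\dots,x_{j+h-1}).
\]
\end{ass}

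Throughout, $n$ tends to infinity along the integers with $\P(E_n)>0$, the only ones for
which Assumption~\ref{ass2} has a meaning. Since $E_n$ forces $\bm Y_1>0$ and $\bm Y_1$ is
centered, we have $\P(\bm Y_1<0)>0$ and $v\coloneqq\Var(\bm Y_1)>0$.

\subsubsection{The statement of the main result}

For $\tau\in\mathcal S^h$, let $g^\tau$ be the indicator function of $\Pat^{-1}(\tau)$, and
let $\bm I^\tau_j\coloneqq g^\tau(\bm\xi_j,\dots,\bm\xi_{j+h-1})$.

\begin{thm}[Borga \cite{Bor21}]\label{thm:main}
Under Assumptions \ref{ass1}, \ref{ass2} and \ref{ass3}, for every $h\ge1$ and every
$\tau\in\mathcal S^h$,
\[
\frac{\coc(\tau,\bm\sigma_n)-n\mu_\tau}{\sqrt n}\xrightarrow{\ d\ }
\bm{\mathcal N}(0,\gamma_\tau^2),\qquad
\gamma_\tau^2=2\nu_\tau+\mu_\tau-(2h-1)\mu_\tau^2-\frac{\rho_\tau^2}{v},
\]
where $\mu_\tau=\E[\bm I_1^\tau]$, $\rho_\tau=\E[\bm I_1^\tau\bm S_h]$ and
$\nu_\tau=\sum_{s=2}^h\P(\bm I_1^\tau=\bm I_s^\tau=1)$.
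\end{thm}

In \cite{Bor21}, the variance $v$ is called $\sigma^2$, and each term of $\nu_\tau$ is
expanded as a sum over pairs of overlapping words of $\Pat^{-1}(\tau)$. That paper also asks
about joint convergence and about the positivity of $\gamma_\tau^2$. Both follow quickly
from our setting.

\begin{cor}\label{cor}
Under the same assumptions, any finite collection of the rescaled counts in
Theorem~\ref{thm:main} converges jointly to a centered Gaussian vector. Moreover, if
$\bm Y_1$ takes at least three values, then $\gamma_\tau^2>0$ if and only if $0<\mu_\tau<1$.
\end{cor}

\begin{rem}
The condition on $\bm Y_1$ holds as soon as $\P(E_2)>0$, because
$E_2=\{\bm Y_1=1,\bm Y_2=0\}$.
\end{rem}

\section{Proof of the main result}

Section~\ref{sec:walks} deals with walks only, and Section~\ref{sec:perm} deduces
Theorem~\ref{thm:main}. Corollary~\ref{cor} is proved in Section~\ref{sec:cor}. Besides
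L\'evy's continuity theorem, the only limit theorem that we quote is the following classical
one, which involves no conditioning.

\begin{thm}[Hoeffding--Robbins \cite{HR48}, Diananda \cite{Dia55}]\label{thm:mdep}
If $(\bm Z_j)_{j\ge1}$ is a strictly stationary, $m$-dependent sequence of centered real
random variables with finite variance, then
\[
\frac{\bm Z_1+\dots+\bm Z_n}{\sqrt n}\xrightarrow{\ d\ }\bm{\mathcal N}(0,V),
\qquad\text{where}\quad V=\Var(\bm Z_1)+2\sum_{s=2}^{m+1}\Cov(\bm Z_1,\bm Z_s)\ge0.
\]
\end{thm}

\subsection{Results on random walks}\label{sec:walks}

\subsubsection{A walk that stays positive is rarely low}

Fix an integer $c\ge1$. Call $j\ge1$ a \emph{low time} if $\bm S_1,\dots,\bm S_j$ are all
positive and $\bm S_j\le c$. Let $\bm L$ be the number of low times of the unconditioned
walk.

\begin{lem}\label{lem:low}
With $\varepsilon\coloneqq\P(\bm Y_1<0)^c>0$, we have $\P(\bm L>rc)\le(1-\varepsilon)^r$ for
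every integer $r\ge0$.
\end{lem}

\begin{proof}
The $(rc+1)$-th low time is a stopping time, which is finite exactly when $\bm L>rc$. Given
that it is finite, the next $c$ steps are all negative with probability $\varepsilon$. In that
case the walk is non-positive after these steps, so $\bm L\le(r+1)c$. Hence
$\P(\bm L>(r+1)c)\le(1-\varepsilon)\,\P(\bm L>rc)$.
\end{proof}

\subsubsection{A CLT for sums over cyclic windows}

Fix $h\ge1$ and a bounded real function $g$ of $h$ colored steps. Write
$\bm g_j\coloneqq g(\bm\xi_j,\dots,\bm\xi_{j+h-1})$ and
\begin{equation}\label{eq:constants}
\mu\coloneqq\E[\bm g_1],\quad
\rho\coloneqq\E[\bm g_1\bm S_h],\quad
b\coloneqq\Var(\bm g_1)+2\sum_{s=2}^h\Cov(\bm g_1,\bm g_s),\quad
\gamma^2\coloneqq b-\frac{\rho^2}{v}.
\end{equation}
For $n\ge h$, place $\bm\xi_1,\dots,\bm\xi_n$ on a circle and sum over its $n$ windows of
length $h$:
\[
\bm W_n\coloneqq\sum_{j=1}^n\big(g(\bm\xi_j,\dots,\bm\xi_{j+h-1})-\mu\big),
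\qquad\text{with indices read modulo $n$.}
\]
Let $M\coloneqq h(\sup g-\inf g)$. Let $d$ be the span of the steps, that is, the greatest
common divisor of the possible values of $\bm Y_1-\bm Y_2$. The next lemma is the key
estimate.

\begin{lem}\label{lem:bound}
There is $\kappa>0$ such that, for all $n\ge h$, $s\in\R$ and $|\theta|\le\pi/d$,
\[
\big|\E\big[e^{i(s\bm W_n+\theta\bm S_n)}\big]\big|
\le\exp\Big(\tfrac14\lfloor n/h\rfloor\,(M^2s^2-\kappa\theta^2)\Big).
\]
\end{lem}

\begin{proof}
The continuous function $\psi(\theta)\coloneqq\E[1-\cos(\theta(\bm Y_1-\bm Y_2))]$ vanishes
only on $\frac{2\pi}{d}\Z$, and $\psi(\theta)/\theta^2\to v>0$ as $\theta\to0$. So we can choose
$\kappa>0$ with $\psi(\theta)\ge\kappa\theta^2$ for $|\theta|\le\pi/d$.

Let $J\coloneqq\{h,2h,\dots,\lfloor n/h\rfloor h\}$ and condition on $(\bm\xi_j)_{j\notin J}$.
Each element of $J$ lies in $h$ windows, and no window contains two elements of $J$. Thus
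$s\bm W_n+\theta\bm S_n$ becomes a constant plus the sum of the independent variables
$sf_j(\bm\xi_j)+\theta\bm Y_j$, $j\in J$, where the functions $f_j$ satisfy
$\sup f_j-\inf f_j\le M$. It is therefore enough to show that, for any such function $f$,
\begin{equation}\label{eq:onestep}
\chi\coloneqq\big|\E\big[e^{i(sf(\bm\xi_1)+\theta\bm Y_1)}\big]\big|
\le e^{(M^2s^2-\kappa\theta^2)/4}.
\end{equation}
Squaring $|e^{ix}-1|\le|e^{i(x+y)}-1|+|y|$ gives $1-\cos x\le2(1-\cos(x+y))+y^2$. Take
$x=\theta(\bm Y_1-\bm Y_2)$ and $y=s(f(\bm\xi_1)-f(\bm\xi_2))$, so that $\E[\cos(x+y)]=\chi^2$.
Taking expectations,
\[
\kappa\theta^2\le\psi(\theta)\le2(1-\chi^2)+M^2s^2 .
\]
Hence $\chi^2\le1+\frac12(M^2s^2-\kappa\theta^2)$, and \eqref{eq:onestep} follows from
$1+z\le e^z$.
\end{proof}

\begin{prop}\label{prop:clt}
We have $\P(E_n)\sim\frac{d}{\sqrt{2\pi v}}\,n^{-3/2}$ and, conditionally on $E_n$,
$\bm W_n/\sqrt n\xrightarrow{d}\bm{\mathcal N}(0,\gamma^2)$.
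\end{prop}

\begin{proof}
We first recall the cycle lemma \cite{DM47,Ran60}. Suppose that $\bm S_n=1$ and let
$0\le k<n$. The rotation $(\bm Y_{k+1},\dots,\bm Y_n,\bm Y_1,\dots,\bm Y_k)$ has partial sums
$\bm S_\ell-\bm S_k$ for $k<\ell<n$, and $1+\bm S_\ell-\bm S_k$ for $0\le\ell\le k$. They are all
positive for exactly one $k$, namely the last minimizer of $\bm S_0,\dots,\bm S_{n-1}$.
Rotations preserve both $\bm W_n$ and the law of $(\bm\xi_1,\dots,\bm\xi_n)$, so for every
$t\in\R$,
\[
n\,\E\big[e^{it\bm W_n/\sqrt n}\mathds 1_{E_n}\big]
=\E\big[e^{it\bm W_n/\sqrt n}\mathds 1_{\{\bm S_n=1\}}\big].
\]
The possible values of $\bm S_n$ are congruent modulo $d$, and $1$ is one of them. Hence
$\mathds 1_{\{\bm S_n=1\}}=\frac d{2\pi}\int_{-\pi/d}^{\pi/d}e^{i\theta(\bm S_n-1)}\,\mathrm d\theta$
almost surely. Substituting $\theta=u/\sqrt n$, we get
\begin{equation}\label{eq:inversion}
n^{3/2}\,\E\big[e^{it\bm W_n/\sqrt n}\mathds 1_{E_n}\big]
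=\frac d{2\pi}\int_{|u|\le\pi\sqrt n/d}
\E\big[e^{i(t\bm W_n+u\bm S_n)/\sqrt n}\big]\,e^{-iu/\sqrt n}\,\mathrm du .
\end{equation}

Fix $t$ and $u$. The variables $\bm Z_j\coloneqq t(\bm g_j-\mu)+u\bm Y_j$ satisfy the
hypotheses of Theorem~\ref{thm:mdep} with $m=h-1$, and $\bm Z_1+\dots+\bm Z_n$ differs from
$t\bm W_n+u\bm S_n$ by at most $|t|M$. Since $\bm Y_1$ is independent of $\bm g_s$ for $s\ge2$,
their limiting variance is
\begin{equation}\label{eq:V}
V(t,u)=bt^2+2\rho tu+vu^2=\gamma^2t^2+v\,(u+\rho t/v)^2 .
\end{equation}
In particular $\gamma^2=V(1,-\rho/v)\ge0$, and the integrand in \eqref{eq:inversion} tends to
$e^{-V(t,u)/2}$. By Lemma~\ref{lem:bound} and $\frac n{2h}\le\lfloor n/h\rfloor\le\frac nh$, its
modulus is at most $\exp\big(\frac{M^2t^2}{4h}-\frac{\kappa u^2}{8h}\big)$ on the whole range of
integration. Dominated convergence gives
\[
n^{3/2}\,\E\big[e^{it\bm W_n/\sqrt n}\mathds 1_{E_n}\big]\longrightarrow
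\frac d{2\pi}\int_\R e^{-V(t,u)/2}\,\mathrm du=\frac d{\sqrt{2\pi v}}\,e^{-\gamma^2t^2/2}.
\]
The case $t=0$ is the first claim. Dividing by it, we find
$\E[e^{it\bm W_n/\sqrt n}\mid E_n]\to e^{-\gamma^2t^2/2}$, and the second claim follows from
L\'evy's continuity theorem.
\end{proof}

\subsection{From walks to permutations}\label{sec:perm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $g=g^\tau$. In \eqref{eq:constants} we then have $\mu=\mu_\tau$, $\rho=\rho_\tau$ and
$b=\mu_\tau-\mu_\tau^2+2(\nu_\tau-(h-1)\mu_\tau^2)$, so $\gamma^2=\gamma_\tau^2$. Define low times
with an integer $c\ge\max\{1,c(h)-\beta+1\}$.

We work conditionally on $E_n$. By Assumptions~\ref{ass1} and~\ref{ass2}, we may take for
$\bm\sigma_n$ the permutation with colored jumps $\bm\xi_1,\dots,\bm\xi_{n-1}$; its $(j+1)$-th label
is $\beta-1+\bm S_j$. By Assumption~\ref{ass3}, for $j\in[n-h]$, the indicator of
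$\{\pat_{[j+1,j+h]}(\bm\sigma_n)=\tau\}$ equals $\bm I_j^\tau$ unless one of $j,\dots,j+h-1$ is a
low time. This exception concerns at most $h\bm L$ values of $j$. The indicators not yet compared
are the one with $j=0$ in $\coc(\tau,\bm\sigma_n)$ and the last $h$ in $\bm W_n+n\mu_\tau$. Therefore
\begin{equation}\label{eq:compare}
\big|\coc(\tau,\bm\sigma_n)-n\mu_\tau-\bm W_n\big|\le h(\bm L+1).
\end{equation}
By Lemma~\ref{lem:low} and the first claim of Proposition~\ref{prop:clt},
\[
\P\big(\bm L>c\lceil n^{1/4}\rceil\ \big|\ E_n\big)
\le\frac{(1-\varepsilon)^{n^{1/4}}}{\P(E_n)}
=O\big(n^{3/2}(1-\varepsilon)^{n^{1/4}}\big)\longrightarrow0 .
\]
So the right-hand side of \eqref{eq:compare}, divided by $\sqrt n$, tends to $0$ in probability.
The theorem now follows from the second claim of Proposition~\ref{prop:clt}.
\end{proof}

\subsection{Joint convergence and positivity of the variance}\label{sec:cor}

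The test on constant sequences used below is taken from Janson \cite[Example 3.2]{Jan15}.

\begin{proof}[Proof of Corollary~\ref{cor}]
Given patterns $\tau_1,\dots,\tau_r$ of size at most $h$ and reals $a_1,\dots,a_r$, apply
Proposition~\ref{prop:clt} to $g=\sum_\ell a_\ell\,g^{\tau_\ell}$, where each $g^{\tau_\ell}$ reads
only as many initial coordinates as it needs. The sum $\bm W_n$ is linear in $g$. So, by
\eqref{eq:compare}, the corresponding linear combination of the rescaled counts converges to
$\bm{\mathcal N}(0,\gamma^2)$, where $\gamma^2$ is the non-negative quadratic form in
$(a_1,\dots,a_r)$ given by \eqref{eq:constants}. The Cram\'er--Wold device yields joint
convergence to the Gaussian vector with this covariance form.

Now let $g=g^\tau$. If $\mu_\tau\in\{0,1\}$, then $\bm g_1$ is a.s.\ constant and
$\gamma_\tau^2=0$. Conversely, assume that $\gamma_\tau^2=0$, and put
$\lambda\coloneqq\rho_\tau/v$ and $n=2h$. On a circle of this length, two windows are either
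disjoint or overlap just as they would on a line. Hence, for the unconditioned walk,
\eqref{eq:V} gives
\[
\Var(\bm W_n-\lambda\bm S_n)=n\,V(1,-\lambda)=n\gamma_\tau^2=0,
\]
and so $\bm W_n=\lambda\bm S_n$ almost surely. For every possible colored step $x$, with value $y$,
the event $\bm\xi_1=\dots=\bm\xi_n=x$ has positive probability. It follows that
$\mu_\tau+\lambda y=g^\tau(x,\dots,x)\in\{0,1\}$. As this holds for three distinct values of $y$, we
get $\lambda=0$ and $\mu_\tau\in\{0,1\}$.
\end{proof}

\end{document}
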